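\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\theoremstyle{remark}
\newtheorem{definition}[equation]{Definition}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ddc}{\frac{\sqrt{-1}}{2\pi}\,\partial\bar\partial}

\begin{document}
\title[Relative stability and critical metrics]{Relative stability and critical metrics:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Zhang \cite{Zh} and Luo \cite{Luo} related the stability of a projective embedding to the existence of a {\it critical}, or balanced, metric, and Donaldson \cite{Do} used such metrics to approximate K\"ahler metrics of constant scalar curvature. To reach extremal metrics, Mabuchi \cite{Ma} introduced critical metrics relative to an algebraic torus $T$ of automorphisms. He proved that they exist exactly when the Chow point is stable relative to $T$ (Theorem A below), and that an extremal metric can be corrected so as to be critical to any given order (Theorem B). In this paper we give short proofs of both theorems in full generality.

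The proofs of Theorem A known to us have three parts: the first variation of a norm of the Chow point, a second variation formula with its equality case, and a theorem of Kempf--Ness type \cite{KN}. In \cite{Ma}, the first is quoted from Zhang's work with Deligne pairings, the second is a fibre integral, and the third is proved by induction on the dimension of an orbit. For $T=\{1\}$, Phong and Sturm \cite{PS} obtained the first two by computations on the Grassmannian and on projective space (see also \cite{Pa}, \cite{Wa}, and \cite{AH} for the relative case). Recently Seyyedali \cite{Se} gave a compact account of the second variation and of properness modulo automorphisms, quoting Zhang and Luo for the link with the Chow point. A self-contained proof of the Kempf--Ness theorem is in \cite{BL}.

We work directly with the mean value of $\log|R|^2$, where $R$ is the Chow form. Its first variation comes from the splitting of $R$ into linear factors in each argument. Its convexity is the subharmonicity of $\log|R|^2$, so no second variation is computed. Closedness of the orbit follows by choosing group elements of least operator norm, without the Hilbert--Mumford criterion or any structure theory of the stabilizer. Apart from the definition of $R$, the geometric input is Bertini's theorem and the Poincar\'e--Lelong formula.

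The ingredients have precedents. The mean value of $\log|R|^2$, and its evaluation one argument at a time, belong to the theory of heights \cite{Ph}, \cite{BGS}. The identity in Lemma \ref{energy} is a form of Zhang's (cf.\ \cite{PS}, Theorem 5). Plurisubharmonic functions were used in Kempf--Ness theory by Azad and Loeb \cite{AL}. Section 3 adapts an argument of Darvas and Rubinstein (\cite{DR}, Theorem 3.4), with the operator norm in place of their distance. The simplification we claim lies in combining these ideas. For Theorem B the gain is smaller: we keep the recursion of \cite{Do} and \cite{Ma}, and shorten it by taking a logarithm.

\section{Statement of results}

Let $M$ be a connected projective manifold of dimension $n\geq1$ with an ample line bundle $L$, and let $H$ be the maximal connected linear algebraic subgroup of $\operatorname{Aut}^0(M)$. As in \cite{Ma}, we pass to a power of $L$ if needed and fix a lift of the $H$-action to $L$. Let $T\subset H$ be an algebraic torus, $T_c$ its maximal compact subgroup, and $\mathfrak t_\R:=\sqrt{-1}\operatorname{Lie}(T_c)$.

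Take $m$ with $L^m$ very ample, and put $V:=H^0(M,L^m)$ and $N:=\dim V-1$. The Kodaira image $M_m$ of $M$, in the space $\mathbb P^*(V)$ of hyperplanes of $V$, has degree $d=m^nc_1(L)^n[M]$. We write
\[
V=\bigoplus_k V_k,\qquad n_k:=\dim V_k,\qquad G:=\prod_k\operatorname{SL}(V_k),
\]
where the $V_k$ are the weight spaces of $T$. Let $W$ be the space of polynomials on $V^{n+1}$ that are homogeneous of degree $d$ in each of the $n+1$ arguments. For $P\in W$ and $g\in\operatorname{GL}(V)$, put $(P\circ g)(v_0,\dots,v_n):=P(gv_0,\dots,gv_n)$. The {\it Chow form} of $M_m$ is the element $0\neq R\in W$, unique up to a scalar, such that
\begin{equation}\label{chow}
R(v_0,\dots,v_n)=0\iff v_0,\dots,v_n\text{ have a common zero on }M
\end{equation}
(cf.\ \cite{GKZ}, Chapter 3). In \cite{Ma}, $W$ and $R$ are denoted by $W_m^*$ and $\hat M_m$.

\begin{definition}
$M_m$ is {\it stable relative to $T$} if the orbit $R\circ G$ is closed in $W$.
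\end{definition}

Let $\mathcal S$ be the set of $T_c$-invariant K\"ahler forms in $c_1(L)_\R$. A K\"ahler form $\omega=c_1(L;h)$ gives $V$ the inner product
\[
(s,s')_{L^2}:=\int_M(s,s')_{h^m}\,\omega^n .
\]

\begin{definition}
An {\it index} is a family $b=(b_k)$ of positive numbers with $\sum n_kb_k=N+1$. An {\it admissible normal basis} of index $b$ is an $L^2$-orthogonal basis $s_0,\dots,s_N$ of $V$, made up of bases of the $V_k$, whose members in $V_k$ have squared norm $b_k$. We call $\omega\in\mathcal S$ {\it critical relative to $T$}, of index $b$, if $E_{\omega,b}:=\sum_j|s_j|^2_{h^m}$ is constant on $M$ for such a basis.
\end{definition}

Let $Z_H(T)^0$ be the identity component of the centralizer of $T$ in $H$.

\begin{theoremA}[\cite{Ma}]
There is a critical metric relative to $T$ in $\mathcal S$ if and only if $M_m$ is stable relative to $T$. Any two such metrics of the same index differ by an element of $Z_H(T)^0$.
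\end{theoremA}

Next let $\omega_0=c_1(L;h_0)=\frac{\sqrt{-1}}{2\pi}\sum g_{\alpha\bar\beta}\,dz^\alpha\wedge d\bar z^\beta$ be an extremal K\"ahler metric. Let $K$ be the identity component of the subgroup of $H$ preserving $\omega_0$, and let $Z_K^\C\subset H$ be the complexification of the identity component of the center of $K$. We regard Lie algebras as spaces of holomorphic $(1,0)$-vector fields, and put
\[
\nabla\varphi:=\sum g^{\bar\beta\alpha}\frac{\partial\varphi}{\partial\bar z^\beta}\frac{\partial}{\partial z^\alpha}.
\]
If $\sigma(\omega)$ denotes the scalar curvature, the extremal vector field is $\mathcal V=\nabla\sigma(\omega_0)/\sqrt{-1}$. For $Y\in\mathfrak t_\R$, let $h_Y$ be the pullback of a metric $h$ on $L$ by $\exp(Y/2)\in T$. With $q:=1/m$ and an $L^2$-orthonormal basis $s_0,\dots,s_N$ for $\omega=c_1(L;h)$, define
\[
Z(q,\omega;Y):=\frac{n!}{m^n}\sum_{j=0}^N|s_j|^2_{h_Y^m}.
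\]

\begin{theoremB}[\cite{Ma}]
Take $T=Z_K^\C$. There are $Y_k\in\mathfrak t_\R$ and $K$-invariant smooth real functions $\varphi_k$, $k\geq1$, and a real formal power series $C_q$, such that for every $\ell\geq 0$,
\begin{equation}\label{B}
Z(q,\omega(\ell);Y(\ell))=C_q+O(q^{\ell+2}).
\end{equation}
Here $\omega(\ell):=c_1(L;h_0\exp(-\sum_{k=1}^\ell q^k\varphi_k))$ and $Y(\ell):=q^2\sqrt{-1}\,\mathcal V/2+\sum_{k=1}^\ell q^{k+2}Y_k$.
\end{theoremB}

In \eqref{B}, $C_q$ is truncated after degree $\ell+1$, and the estimate holds in every $C^r$-norm as $m\to\infty$. Since the function $Z$ does not involve $T$, any subtorus of $Z_K^\C$ whose Lie algebra contains $\mathcal V$ and the $Y_k$ serves equally well.

\section{A stability criterion}

Call a Hermitian inner product $\rho$ on $V$ {\it adapted} if the $V_k$ are mutually orthogonal, that is, if $\rho$ is $T_c$-invariant. Fix such a $\rho$, and write $\|g\|$ for the operator norm. Let $\mathfrak p_\rho$ be the space of self-adjoint endomorphisms of $V$ that preserve each $V_k$ and have trace zero on it. Every element of $G$ has a polar decomposition $e^BU$ with $B\in\mathfrak p_\rho$ and $U$ unitary.

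\begin{theorem}\label{criterion}
Let $\mu:W\setminus\{0\}\to\R$ be continuous, invariant under the unitary group of $\rho$, and bounded above on bounded sets. Assume that, for every $A\in\mathfrak p_\rho$,
\begin{enumerate}
\item[(i)] $\mu(R\circ e^{tA})$ is convex in $t\in\R$;
\item[(ii)] $\mu(R\circ e^A)\leq\mu(R)$ implies $R\circ e^A=R$.
\end{enumerate}
Then $R\circ G$ is closed in $W$.
\end{theorem}

\begin{proof}
Suppose that $R\circ g_i$ converges in $W$. Since $G$ is closed in $\operatorname{End}(V)$, we may choose $g_i$ of least norm among the elements of $G$ giving the same polynomial. If a subsequence of $\{g_i\}$ is bounded, the limit lies in $R\circ G$. So assume $\|g_i\|\to\infty$, and write
\[
g_i=e^{t_iA_i}U_i,\qquad t_i=\log\|g_i\|\geq1,
\]
where $U_i$ is unitary and $A_i\in\mathfrak p_\rho$ has largest eigenvalue $1$. The $A_i$ have trace zero, so they are bounded, and we may assume $A_i\to A$. By (i),
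\[
\mu(R\circ e^{A_i})-\mu(R)\leq\frac{\mu(R\circ g_i)-\mu(R)}{t_i}.
\]
The numerator is bounded above, so $\mu(R\circ e^A)\leq\mu(R)$. By (ii), $e^{-A}g_i$ gives the same polynomial as $g_i$. But for large $i$,
\[
\|e^{-A}g_i\|\leq\|e^{-A}e^{A_i}\|\,\|e^{(t_i-1)A_i}\|=(1+o(1))\,e^{t_i-1}<\|g_i\|,
\]
contrary to the choice of $g_i$.
\end{proof}

\section{The Chow norm}

For any Hermitian inner product $\rho$ on $V$, let $\nu_\rho$ be the uniform probability measure on its unit ball. Our version of the logarithm of the squared Chow norm is
\[
\mu_\rho(P):=\int_{V^{n+1}}\log|P(v_0,\dots,v_n)|^2\,d\nu_\rho(v_0)\cdots d\nu_\rho(v_n),\qquad 0\neq P\in W.
\]
If $g:(V,\rho)\to(V,\rho')$ is a linear isometry, then
\begin{equation}\label{covariance}
\mu_{\rho'}(P)=\mu_\rho(P\circ g).
\end{equation}
In particular, $\mu_\rho$ is invariant under the unitary group of $\rho$.

\begin{lemma}\label{norm}
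The function $\mu_\rho$ is finite and continuous on $W\setminus\{0\}$. For any norm on $W$, the difference $\mu_\rho(P)-\log\|P\|^2$ is bounded.
\end{lemma}

\begin{proof}
Let $P_i\to P\neq0$. Choose linear coordinates $(z,y)$ on $V^{n+1}$, with $z\in\C$, such that $P(1,0)\neq0$. For large $i$,
\[
P_i(z,y)=P_i(1,0)\prod_{j=1}^{(n+1)d}(z-\alpha_{ij}(y)),
\]
and the roots are uniformly bounded for bounded $y$. The $L^2$-norm of $\log|z-\alpha|$ on a disc is bounded for bounded $\alpha$. So on each bounded set, $\log|P_i|$ is bounded in $L^2$ and converges almost everywhere to $\log|P|$, hence converges in $L^1$. This proves the first assertion. The second follows because the difference is a continuous function on the projective space of $W$.
\end{proof}

Let $h_\rho$ be the metric on $L^m$ with $\sum_j|s_j|^2_{h_\rho}=1$ for a $\rho$-orthonormal basis $\{s_j\}$. Its Chern form $\Omega_\rho:=c_1(L^m;h_\rho)$ is the restriction to $M_m$ of the Fubini--Study form of $\rho$. For each $p\in M$, the evaluation map $(V,\rho)\to(L^m_p,h_\rho)$ has norm one. By unitary invariance,
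\begin{equation}\label{mean}
\int_V\log|v(p)|^2_{h_\rho}\,d\nu_\rho(v)=\kappa,
\end{equation}
where the finite constant $\kappa$ depends only on $N$.

\begin{lemma}\label{energy}
For inner products $\rho$, $\rho'$ on $V$ and $\phi:=\log(h_\rho/h_{\rho'})$,
\[
\mu_{\rho'}(R)-\mu_\rho(R)=\sum_{i=0}^n\int_M\phi\;\Omega_{\rho'}^{\,i}\wedge\Omega_\rho^{\,n-i}.
\]
\end{lemma}

\begin{proof}
We first recall Crofton's formula. Let $X\subset M$ be a compact complex submanifold of dimension $r\geq 1$, and $\alpha$ a smooth $(r-1,r-1)$-form. By Bertini's theorem, almost every $v\in V$ vanishes transversally on $X$, and the Poincar\'e--Lelong formula then reads
\[
\int_{X\cap\{v=0\}}\alpha=\int_X\alpha\wedge\Omega_\rho+\int_X\log|v|^2_{h_\rho}\,\ddc\alpha .
\]
The last term has $\nu_\rho$-mean zero, by \eqref{mean} and Stokes' theorem. Now take any inner products $\rho_1,\dots,\rho_n$. Almost every $(v_1,\dots,v_n)$ has exactly $d$ common zeros $p_1,\dots,p_d$. Averaging in this way over $v_n$, then over $v_{n-1}$, and so on, we get
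\begin{equation}\label{crofton}
\int_{V^n}\sum_{j=1}^d\phi(p_j)\,d\nu_{\rho_1}(v_1)\cdots d\nu_{\rho_n}(v_n)=\int_M\phi\;\Omega_{\rho_1}\wedge\dots\wedge\Omega_{\rho_n}.
\end{equation}

For such $v_1,\dots,v_n$, the polynomial $v\mapsto R(v,v_1,\dots,v_n)$ has degree $d$, and by \eqref{chow} its zero set is the union of the $d$ distinct hyperplanes $\{v(p_j)=0\}$. Hence
\[
\log|R(v,v_1,\dots,v_n)|^2=c+\sum_{j=1}^d\log|v(p_j)|^2_{h_\rho}
\]
with $c$ independent of $v$. By \eqref{mean} for $\rho$ and $\rho'$, the mean over $v$ increases by $\sum_j\phi(p_j)$ when $\nu_\rho$ is replaced by $\nu_{\rho'}$. Thus changing $\nu_\rho$ to $\nu_{\rho'}$ in one argument, while the others carry $\nu_{\rho_1},\dots,\nu_{\rho_n}$, adds \eqref{crofton} to the integral of $\log|R|^2$. This holds for each of the $n+1$ arguments, and we change them one after another.
\end{proof}

Define a positive $\rho$-self-adjoint operator $Q_\rho$ on $V$, of trace $d$, by
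\[
\rho(Q_\rho s,s')=\int_M(s,s')_{h_\rho}\,\Omega_\rho^n .
\]

\begin{theorem}\label{convex}
Let $A$ be $\rho$-self-adjoint, let $\rho_t$ be the image of $\rho$ under $e^{tA}$, and put $f(t):=\mu_\rho(R\circ e^{tA})=\mu_{\rho_t}(R)$.
\begin{enumerate}
\item[(a)] $f$ is real analytic on $\R$, and $f'(t)=2(n+1)\tr(AQ_{\rho_t})$.
\item[(b)] $f$ is convex.
\item[(c)] If $f$ is affine on $[0,1]$, then $R\circ e^{tA}=e^{tf'(0)/2}R$ for all $t\in\R$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Take a $\rho$-orthonormal basis with $As_j=a_js_j$. In Lemma \ref{energy} for $\rho'=\rho_t$, we have
\[
\phi=\log\sum_je^{2ta_j}|s_j|^2_{h_\rho},\qquad\Omega_{\rho_t}=\Omega_\rho+\ddc\phi .
\]
The formula for $\phi$ extends holomorphically in $t$ to a strip around $\R$, smoothly on $M$, so $f$ is real analytic. Since $\phi$ vanishes at $t=0$,
\[
f'(0)=2(n+1)\int_M\sum_ja_j|s_j|^2_{h_\rho}\,\Omega_\rho^n=2(n+1)\tr(AQ_\rho).
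\]
For general $t$, apply this to $\rho_t$, for which $A$ is again self-adjoint.

(b) The function $z\mapsto\mu_\rho(R\circ e^{zA})$ on $\C$ is continuous. It is an average of logarithms of squared moduli of entire functions, so it is subharmonic. It equals $f(\re z)$, because $e^{zA}$ is unitary for imaginary $z$. Hence $f''\geq0$.

(c) By analyticity, $f$ is affine on all of $\R$. Expanding $R$ in monomials with respect to the basis $\{s_j\}$, write $R\circ e^{tA}=\sum_we^{tw}R_w$, with distinct real numbers $w$ and linearly independent $R_w\in W$. By Lemma \ref{norm}, $f(t)/t$ tends to $2\max w$ as $t\to+\infty$, and to $2\min w$ as $t\to-\infty$. Both limits equal $f'(0)$, so only $w=f'(0)/2$ occurs.
\end{proof}

\section{Proof of Theorem A}

We begin by restating the definition of a critical metric.

\begin{lemma}\label{dictionary}
The critical metrics relative to $T$ of index $b$ are the forms $\Omega_\rho/m$, where $\rho$ is adapted and $Q_\rho$ acts on each $V_k$ as the scalar $b_kd/(N+1)$.
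\end{lemma}

\begin{proof}
Put $E:=(N+1)m^n/d$. If $h^m=Eh_\rho$ and $\omega=c_1(L;h)$, then $\omega=\Omega_\rho/m$ and
\begin{equation}\label{gram}
\rho(Q_\rho s,s')=\frac{d}{N+1}\,(s,s')_{L^2}.
\end{equation}
Let $\omega=c_1(L;h)$ be critical of index $b$. Integration over $M$ shows that $E_{\omega,b}=E$. Declaring the admissible normal basis to be orthonormal defines an adapted $\rho$ with $h^m=Eh_\rho$, and \eqref{gram} gives the stated $Q_\rho$. Conversely, given $\rho$ as in the lemma, define $h$ by $h^m=Eh_\rho$. Then $\omega\in\mathcal S$. By \eqref{gram}, a $\rho$-orthonormal basis made up of bases of the $V_k$ is admissible normal of index $b$, and $E_{\omega,b}=E$.
\end{proof}

\begin{proof}[Proof of the ``if'' part]
Let $R\circ G$ be closed, and take an adapted $\rho$. By Lemma \ref{norm}, $\mu_\rho$ attains its minimum on $R\circ G$ at some $R\circ g$. Replace $\rho$ by its image under $g$, which is again adapted. By \eqref{covariance}, the minimum is now attained at $R$, and Theorem \ref{convex}(a) gives
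\[
\tr(AQ_\rho)=0\qquad\text{for all }A\in\mathfrak p_\rho .
\]
Since $\rho$ is $T_c$-invariant, $Q_\rho$ commutes with $T_c$ and preserves each $V_k$. Therefore it acts on each $V_k$ as a positive scalar, which we write as $b_kd/(N+1)$. As $\tr Q_\rho=d$, the family $b$ is an index, and $\Omega_\rho/m$ is critical by Lemma \ref{dictionary}.
\end{proof}

\begin{proof}[Proof of the ``only if'' part]
Let $\Omega_\rho/m$ be critical, with $\rho$ as in Lemma \ref{dictionary}. We apply Theorem \ref{criterion} to $\mu_\rho$. In view of \eqref{covariance}, Lemma \ref{norm} and Theorem \ref{convex}(b), only (ii) remains to be checked. For $A\in\mathfrak p_\rho$, we have $f'(0)=2(n+1)\tr(AQ_\rho)=0$. If $f(1)\leq f(0)$, the convex function $f$ is therefore constant on $[0,1]$, and $R\circ e^A=R$ by Theorem \ref{convex}(c).
\end{proof}

\begin{proof}[Proof of uniqueness]
Let $\Omega_\rho/m$ and $\Omega_{\rho'}/m$ be critical of the same index, with $\rho$, $\rho'$ as in Lemma \ref{dictionary}, so that $Q_\rho=Q_{\rho'}$. Diagonalizing $\rho'$ with respect to $\rho$ on each $V_k$, we find a $\rho$-self-adjoint $A$ that preserves each $V_k$ and has $\rho_1=\rho'$. By Theorem \ref{convex}, $f$ is convex and $f'(0)=f'(1)$. Hence $f$ is affine on $[0,1]$, and each $e^{tA}$ multiplies $R$ by a scalar.

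A hyperplane $\xi\subset V$ belongs to $M_m$ if and only if $R$ vanishes on $\xi^{n+1}$. Indeed, if $\xi\notin M_m$, then the linear system $\xi$ has no base point, and $n+1$ general members of it have no common zero. It follows that each $e^{tA}$ preserves $M_m$. The projective transformations preserving $M_m$ form a linear algebraic group acting faithfully on $M$, so its identity component lies in $H$. Thus the $e^{tA}$ induce a one-parameter subgroup of $H$. It commutes with $T$, since $A$ preserves each $V_k$, and so it lies in $Z_H(T)^0$. Finally, $e^A$ carries $\rho$ to $\rho'$, so the induced automorphism of $M$ identifies $\Omega_\rho$ with $\Omega_{\rho'}$.
\end{proof}

\section{Proof of Theorem B}

We quote two standard results, both also used in \cite{Ma}. The first is the Bergman kernel expansion of Tian, Catlin, Zelditch and Lu (\cite{Ze}, \cite{Lu}; see \cite{MM}, Theorem 4.1.1, for the uniformity):
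\begin{equation}\label{bergman}
Z(q,\omega;0)\sim1+\tfrac12\sigma(\omega)\,q+a_2(\omega)\,q^2+\cdots .
\end{equation}
The coefficients are universal polynomials in the curvature of $\omega$ and its covariant derivatives. The expansion holds in each $C^r$-norm, uniformly over $C^\infty$-compact sets of K\"ahler metrics.

The second is the variation of scalar curvature (\cite{Ca}; \cite{Sz}, Section 4.1). For $\omega_\varphi:=c_1(L;h_0e^{-\varphi})$,
\begin{equation}\label{variation}
\frac{d}{dt}\Big|_{t=0}\sigma(\omega_{t\varphi})=-\mathcal D\varphi+\re\big((\nabla\sigma(\omega_0))\varphi\big).
\end{equation}
Here $\mathcal D$, the real part of the Lichnerowicz operator $(\bar\partial\nabla)^*\bar\partial\nabla$ of $\omega_0$, is a self-adjoint elliptic operator on real functions that commutes with $K$. Its kernel consists of the functions $\zeta$ with $\nabla\zeta$ holomorphic, and for these $\nabla\zeta/\sqrt{-1}\in\operatorname{Lie}(K)$.

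Let $\mathcal F$ be the space of $K$-invariant smooth real functions. If $\zeta\in\mathcal F\cap\ker\mathcal D$, then $\nabla\zeta$ is $K$-invariant, and so $\nabla\zeta\in\mathfrak t_\R$. In particular, $Y_0:=\nabla\sigma(\omega_0)/2=\sqrt{-1}\,\mathcal V/2$ lies in $\mathfrak t_\R$. The metric $h_0$ is $K$-invariant, since the compact group $K$ can only rescale it. For $Y\in\mathfrak t_\R$, put
\[
\theta(Y):=\frac{d}{dt}\Big|_{t=0}\log\frac{(h_0)_{tY}}{h_0}\in\mathcal F,
\]
which is linear in $Y$. If $h_0=e^{-\psi}$ in a holomorphic frame, then $\theta(Y)=\re(a-Y\psi)$, where the holomorphic function $a$ comes from the lift of $Y$ to $L$. When $Y=\nabla\zeta$, we have $\bar\partial(Y\psi)=\bar\partial\zeta$. Thus $\theta(Y)+\zeta$ is pluriharmonic on $M$, and
\begin{equation}\label{theta}
\theta(\nabla\zeta)=-\zeta+\text{constant},\qquad\zeta\in\mathcal F\cap\ker\mathcal D .
\end{equation}

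Now let $\varphi\in\mathcal F$ with $\omega_\varphi>0$, and put $h=h_0e^{-\varphi}$. By the definition of $Z$,
\[
q^{-1}\log Z(q,\omega_\varphi;q^2Y)=q^{-1}\log Z(q,\omega_\varphi;0)+q^{-2}\log(h_{q^2Y}/h).
\]
Expanding the first term by \eqref{bergman} and the second by Taylor's formula gives
\begin{equation}\label{expansion}
q^{-1}\log Z(q,\omega_\varphi;q^2Y)\sim\sum_{j\geq0}q^jF_j(\varphi,Y),
\end{equation}
where $F_j(\varphi,Y)\in\mathcal F$ depends smoothly on $Y$ and on a finite jet of $\varphi$, and
\[
F_0(\varphi,Y)=\tfrac12\sigma(\omega_\varphi)+\theta(Y)-\re(Y\varphi).
\]
The expansion is uniform for $(\varphi,Y)$ near $(0,Y_0)$ in any finite-dimensional subspace of $\mathcal F\times\mathfrak t_\R$. By \eqref{theta}, $F_0(0,Y_0)$ is a constant $c_0$. By \eqref{variation}, the derivative of $F_0$ at $(0,Y_0)$ is
\[
\Lambda(\varphi,Y)=-\tfrac12\mathcal D\varphi+\theta(Y),
\]
the two terms $\re(Y_0\varphi)$ cancelling. Ellipticity gives $\mathcal F=\mathcal D\mathcal F\oplus(\mathcal F\cap\ker\mathcal D)$. So by \eqref{theta}, $\Lambda$ maps $\mathcal F\times\mathfrak t_\R$ onto $\mathcal F$ modulo constants.

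Substitute the formal series $\varphi=\sum_{k\geq1}q^k\varphi_k$ and $Y=\sum_{k\geq0}q^kY_k$ into the right-hand side of \eqref{expansion}. The constant term is $c_0$. For $k\geq1$, the coefficient of $q^k$ is
\[
\Lambda(\varphi_k,Y_k)+r_k,
\]
where $r_k\in\mathcal F$ depends only on the $\varphi_i$ and $Y_i$ with $i<k$. We can therefore choose $(\varphi_k,Y_k)$ successively so that this coefficient is a real constant $c_k$. Truncating both series after degree $\ell$ does not affect the coefficients of $q^0,\dots,q^\ell$. By the uniformity of \eqref{expansion},
\[
\log Z(q,\omega(\ell);Y(\ell))=\sum_{k=0}^\ell c_kq^{k+1}+O(q^{\ell+2})
\]
in every $C^r$-norm. This is \eqref{B} with $C_q:=\exp\big(\sum_{k\geq0}c_kq^{k+1}\big)$. \qed

\end{document}
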